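\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\PE}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}
{\bf\Large Limit theorems for Sequential Monte Carlo methods\\ with systematic resampling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
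Systematic resampling is a standard selection step in sequential Monte Carlo (SMC). It uses one uniform variable for the whole population, and it is known to be inconsistent on suitably ordered inputs. For these reasons it has remained outside the limit theory developed for multinomial and residual resampling.

We study the algorithm as it is usually run, with no sorting or shuffling of the particles, over any fixed number of steps. For every model with bounded weights we prove almost sure consistency, at rate $\sqrt{\log N/N}$. We prove a central limit theorem at rate $N^{-1/2}$ under either of two conditions. The first holds for arbitrary bounded weights when the transitions have positive densities. The second holds for arbitrary transitions when the weights have no atoms. As an application we obtain a central limit theorem for particle filters that resample systematically at times chosen by the effective sample size.
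\end{abstract}

\section{Introduction}

An SMC algorithm approximates a sequence of distributions by a population of $N$ particles, which are alternately moved at random (\emph{mutation}) and duplicated or removed according to their weights (\emph{selection}). Central limit theorems for such algorithms were obtained in \cite{DG,Chopin,Kunsch}. Douc and Moulines \cite{DM} showed that mutation, multinomial selection and, under an arithmetic condition on the weights, residual selection preserve asymptotic normality. They deduced a central limit theorem for filters that resample at dynamically chosen times. These proofs use the fact that the random draws of a selection step are independent given the current population.

\emph{Systematic} resampling \cite{Madow,CCF} has no such independence. The weights are laid end to end, and the particles hit by one randomly shifted grid are selected. The result depends on the order of the particles. For some orders the variance does not tend to zero \cite{DCM}, and Gerber, Chopin and Whiteley \cite{GCW} showed that the scheme does not preserve consistency in general. A limit theorem must therefore use the order that the algorithm itself produces, in which siblings are neighbours and all earlier selections leave a trace.

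The closest results are the following. In \cite{GCW}, systematic resampling is shown to be consistent if the particles are first sorted along a Hilbert curve, and a central limit theorem is proved for sorted stratified resampling. Flenghi and Jourdain \cite{FJ} prove a central limit theorem for unsorted \emph{stratified} resampling, whose draws are conditionally independent. They treat one step applied to an i.i.d.\ sample, with weights that are bounded above and below and whose law has an absolutely continuous component; their variance formula for later steps rests on a conjecture. For systematic sampling from a randomly ordered list, approximate variance formulas go back to \cite{HR}. The recent papers \cite{CSSV,FJLM} cover systematic resampling, but address other questions, with $N$ fixed. We know of no earlier proof of consistency or asymptotic normality for the unsorted algorithm.

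We prove both, and so extend the limit theory of \cite{DM} to systematic selection. Consistency requires only bounded weights. Asymptotic normality requires in addition a condition either on the kernels or on the weights. Unlike \cite{DM}, we do not treat unbounded weights, and our test functions have a moment of order greater than two.

The proof follows the cumulated weights modulo one, whose role was brought out in \cite{FJ}. If the normalizing factors of the weights were deterministic, these phases would form a Markov chain on a torus. The selection error would then be the difference of a forward and a backward martingale, in the spirit of \cite{LZ}, and could be approximated by a single martingale as in \cite{Gordin}. But the factors depend on the whole population, and their fluctuations move the phases by about $\sqrt N$ turns. We therefore condition on them. This creates a drift whose energy is bounded by an entropy, as in the theory of enlargement of filtrations \cite{Yor,ADI}. We leave a few particles out of the conditioning, and show with the large sieve \cite{Gallagher} that their randomness averages the drift out.

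Section \ref{sec:def} defines the algorithm. Section \ref{sec:main} states the results, and Section \ref{sec:ssm} applies them to state-space models with dynamic resampling. The proofs of the two main theorems are in the appendices.

\section{Notations and Definitions}\label{sec:def}

We write $\{x\}=x-\lfloor x\rfloor$, $e(x)=\exp(2\pi\mathrm{i}x)$ and $\tor=\mathbb R/\Z$. Let $(X_t)_{t\ge0}$ be a Markov chain on general state spaces $\mathsf X_t$, with initial law $\eta_0$ and kernels $M_t$. Let $G_t\ge0$ be a \emph{bounded} measurable weight function on $\mathsf X_t$. The target distributions are
\[
\pi_t(f)=\frac{\eta_t(G_tf)}{\eta_t(G_t)},\qquad \eta_{t+1}=\pi_tM_{t+1}.
\]
We assume $\eta_t(G_t)>0$. Multiplying $G_t$ by a constant changes neither the targets nor the algorithm, so we normalize $\eta_t(G_t)=1$. For $f$ on $\mathsf X_t$ we put $\|f\|_q=(\PE|f(X_t)|^q)^{1/q}$, and $\|f\|_\infty=\sup|f|$.

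\begin{defi}[SMC with systematic resampling]
Draw $\xi_0^1,\dots,\xi_0^N$ independently from $\eta_0$. Given the particles at time $t$, put $S_t^j=\sum_{l\le j}G_t(\xi_t^l)$ and $\lambda_t=N/S_t^N$. Draw a new uniform variable $U_t$ on $[0,1)$ and make
\begin{equation}\label{eq:rule}
N_t^j=\lfloor U_t+\lambda_tS_t^j\rfloor-\lfloor U_t+\lambda_tS_t^{j-1}\rfloor
\end{equation}
copies of $\xi_t^j$. List the copies in the order of their parents, and move them independently with $M_{t+1}$ to obtain $\xi_{t+1}^1,\dots,\xi_{t+1}^N$.
\end{defi}

The empirical, weighted and resampled measures are
\[
\eta_t^N=\frac1N\sum_j\delta_{\xi_t^j},\qquad
\pi_t^N=\frac1N\sum_j\lambda_tG_t(\xi_t^j)\delta_{\xi_t^j},\qquad
\hat\pi_t^N=\frac1N\sum_jN_t^j\delta_{\xi_t^j}.
\]
If all weights vanish, the algorithm stops and the remaining measures are set to zero. The mutation and selection errors are
\[
V_t^N(f)=\sqrt N\,(\eta_t^N-\hat\pi_{t-1}^NM_t)(f),\qquad
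W_t^N(h)=\sqrt N\,(\hat\pi_t^N-\pi_t^N)(h),
\]
with $V_0^N=\sqrt N(\eta_0^N-\eta_0)$. The mutation variances are $v_0(f)=\Var_{\eta_0}(f)$ and $v_t(f)=\pi_{t-1}(M_t(f^2)-(M_tf)^2)$. The selection variances are defined through a simpler system.

\begin{defi}[Free system]
The \emph{free system} starts from $m$ independent particles and follows the same rules with every $\lambda_t$ replaced by $1$, so that its size is random. When the limit exists, we put
\begin{equation}\label{eq:tau}
\tau_t^2(h)=\lim_{m\to\infty}\frac1m\PE\Big[\Big(\sum_j\big(N_t^j-G_t(\xi_t^j)\big)h(\xi_t^j)\Big)^2\Big],
\end{equation}
the expectation being taken in the free system.
\end{defi}

\section{Main results}\label{sec:main}

\subsection{Consistency}

\begin{thm}\label{thm:LLN}
For every $t$, every bounded measurable $f$ and every $p>0$, there is a constant $C$ such that, for all $N\ge2$,
\[
\PP\Big(|\eta_t^N(f)-\eta_t(f)|>C\sqrt{\log N/N}\Big)\le CN^{-p}.
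\]
The same bound holds for $\pi_t^N(f)-\pi_t(f)$ and $\hat\pi_t^N(f)-\pi_t(f)$. In particular, the three estimates converge almost surely.
\end{thm}

Thus the unfavourable orders of \cite{DCM,GCW} are very unlikely to arise inside the algorithm.

\subsection{Asymptotic normality}

Fix a horizon $T$. We assume that none of $G_0,\dots,G_T$ is almost surely constant under the corresponding $\eta_t$. This loses nothing: a selection with constant weights leaves the population unchanged, and the two adjacent mutations can be merged. We use either of the following conditions.

\begin{itemize}
\item[(A)] For $1\le t\le T$ and $\nu\in\mathbb R$: if $e(\nu G_t)$ is $M_t(y,\cdot)$-a.s.\ constant for $\pi_{t-1}$-almost every $y$, then it is $\eta_t$-a.s.\ constant.
\item[(B)] Let $a_s=G_s(X_s)$ and $b_s=G_s(X'_s)$, where $X'$ is an independent copy of $X$. For each $t\le T$, the following event has positive probability: $a_t-b_t\notin\Q$ and, for all $s<t$, $a_s>0$, $b_s>0$ and $1\notin\Q a_s+\Q b_s$.
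\end{itemize}

\begin{ex}
Condition (A) holds if no two of the laws of $G_t$ under $M_t(y,\cdot)$, $y\in\mathsf X_{t-1}$, are mutually singular. In particular it holds for \emph{all} bounded weights when each $M_t$ has a positive density with respect to a reference measure. It also holds if the law of $G_t$ under $M_t(y,\cdot)$ is non-lattice for a set of $y$ of positive $\pi_{t-1}$-measure. It is preserved by the merging described above.

Condition (B) holds for \emph{all} kernels, even deterministic ones, when the law of each $G_t$ under $\eta_t$ has no atom in $(0,\infty)$. It also holds for weights $\1_{A_t}/\eta_t(A_t)$ with $\eta_t(A_t)$ irrational.
\end{ex}

\begin{thm}\label{thm:CLT}
Assume (A) or (B). Let $f_t,h_t$ be real functions on $\mathsf X_t$ with $\|f_t\|_q+\|h_t\|_q<\infty$ for some $q>2$. Then the limits $\tau_t^2(h_t)$, $t\le T$, exist and are finite, and
\[
\big(V_0^N(f_0),W_0^N(h_0),\dots,V_T^N(f_T),W_T^N(h_T),V_{T+1}^N(f_{T+1})\big)
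\]
converges in distribution to a vector of independent centred Gaussian variables, with variances $v_t(f_t)$ and $\tau_t^2(h_t)$.
\end{thm}

\begin{cor}\label{cor:CLT}
Assume (A) or (B). Put $\sigma_0^2=v_0$ and
\[
\sigma_{t+1}^2(f)=\sigma_t^2\big(G_t[M_{t+1}f-\eta_{t+1}(f)]\big)+\tau_t^2(M_{t+1}f)+v_{t+1}(f).
\]
If $t\le T+1$ and $\|f\|_q<\infty$ for some $q>2$, then $\sqrt N(\eta_t^N-\eta_t)(f)$ and $\sqrt N(\pi_t^N-\pi_t)(f)$ converge in distribution to centred Gaussian laws with variances $\sigma_t^2(f)$ and $\sigma_t^2(G_t[f-\pi_t(f)])$.
\end{cor}

\begin{proof}
We have $(\pi_t^N-\pi_t)(f)=(\eta_t^N-\eta_t)(G_t[f-\pi_t(f)])/\eta_t^N(G_t)$, where $\eta_t^N(G_t)\to1$, and
\[
\sqrt N(\eta_{t+1}^N-\eta_{t+1})(f)=\sqrt N(\pi_t^N-\pi_t)(M_{t+1}f)+W_t^N(M_{t+1}f)+V_{t+1}^N(f).
\]
Iterate these identities and apply Theorem \ref{thm:CLT}.
\end{proof}

This is the recursion known for multinomial selection, with $\tau_t^2$ in place of $\Var_{\pi_t}$.

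\begin{ex}[Sampling importance resampling]\label{ex:SIR}
For $T=0$ condition (A) is empty, so Theorem \ref{thm:CLT} holds for every bounded weight function. For bounded $h$, the proof gives
\[
\tau_0^2(h)=\sum_{k\ge1}\frac{\eta_0\big(|1-e(kG_0)|^2\,|h-u_k|^2\big)}{2\pi^2k^2},\qquad
u_k=\frac{\eta_0\big([1-e(kG_0)]h\big)}{\eta_0\big(1-e(kG_0)\big)},
\]
where the $k$-th term is zero if $e(kG_0)=1$ almost surely. For instance, if $G_0$ takes the values $1/2$ and $3/2$, then $\tau_0^2(h)=\Var_{\eta_0}(h)/4$. Integer values of $G_0$, which have to be excluded for residual resampling \cite[Theorem 5]{DM}, are allowed here.
\end{ex}

\begin{rem}
We have not been able to remove the alternative ``(A) or (B)'' for $T\ge1$, and we know no counterexample. A model that violates both has a degenerate kernel and also atoms in the law of a weight. The two conditions are used only through Proposition \ref{prop:gap}.
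\end{rem}

\section{An application to state-space models}\label{sec:ssm}

Consider a state-space model with transition kernel $Q$ and likelihoods $g_k$, the observations being fixed. Let $\phi_k$ be the joint smoothing distribution of the states $x_{0:k}$. A particle filter extends each path with a proposal kernel and multiplies its weight by an incremental weight $w_k(x_{0:k})$, which we assume bounded. As in \cite[Section 4]{DM}, it resamples at time $k$ only if the squared coefficient of variation of the current weights is at least $\kappa^2>0$. This is the usual effective sample size rule. Here the resampling is systematic, and the weights are then reset to one.

Define a deterministic schedule as follows, starting from $k_{-1}=-1$. For $k>k_{t-1}$ put $G_{t,k}=\prod_{k_{t-1}<l\le k}w_l$. Let $c_{t,k}$ be the squared coefficient of variation of $G_{t,k}$ when $x_{0:k_{t-1}}$ has law $\phi_{k_{t-1}}$ and the later states are drawn from the proposal. Let $k_t$ be the first $k$ with $c_{t,k}\ge\kappa^2$.

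Fix a final time $\bar k$, and let $k_0<\dots<k_T$ be the scheduled times before $\bar k$. Redefine $k_{T+1}=\bar k$. The \emph{block model} is the model of Section \ref{sec:def} whose state at time $t$ is $x_{0:k_t}$, whose kernels are those of the proposal, and whose weight $G_t$ is $G_{t,k_t}$, normalized. Then $\pi_t=\phi_{k_t}$.

\begin{thm}\label{thm:ssm}
Suppose that $c_{t,k_t}\ne\kappa^2$ for $t\le T$, and that the block model satisfies (A) or (B). Let $\phi_{\bar k}^N$ be the weighted empirical measure of the filter at time $\bar k$, before any resampling at that time. If $f$ has a moment of order $q>2$ under the proposal, then $\sqrt N(\phi_{\bar k}^N-\phi_{\bar k})(f)$ converges in distribution to a centred Gaussian law with variance $\sigma_{T+1}^2(G_{T+1}[f-\phi_{\bar k}(f)])$, computed in the block model.

The block model satisfies (A) for the bootstrap filter whenever $Q$ has a positive density. It satisfies (B) for any proposal, including the optimal kernel, whenever the block weights have no atom in $(0,\infty)$.
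\end{thm}

\begin{proof}
We use the coupling of \cite{DDJ}. Run the filter and the algorithm for the block model with the same random numbers until their resampling decisions differ. In the second algorithm, the squared coefficient of variation at a time $k\in(k_{t-1},k_t]$ is $\eta_t^N(G_{t,k}^2)/\eta_t^N(G_{t,k})^2-1$. By Theorem \ref{thm:LLN} it converges to $c_{t,k}$, which differs from $\kappa^2$ for $k<\bar k$. So the two algorithms agree with probability tending to one, and Corollary \ref{cor:CLT} applies. The weights $G_0,\dots,G_T$ are not constant, since $\kappa>0$. For the bootstrap filter, $G_t$ depends only on the new segment of the path, and the laws of this segment given different pasts are equivalent. This gives (A).
\end{proof}

\appendix

\section{Families, phases and the proof of Theorem \ref{thm:LLN}}

Fix a time $t$. Below, $C$ and $c$ are positive constants that do not depend on $N$, and $N$ is large. We put $\delta=\sqrt{\log N/N}$, and write $|\lambda-1|=\max_s|\lambda_s-1|$ and $\theta_{<s}=(\theta_0,\dots,\theta_{s-1})$.

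\subsection{A common construction}

Fix an integer $K>1+2\max_{s\le t}\|G_s\|_\infty$. A \emph{family} is a complete ordered $K$-ary tree with levels $0,\dots,t$ and random labels. The root has law $\eta_0$. The children of a node $x$ of level $s-1$ are conditionally independent with law $M_s(x,\cdot)$. We use the same letter for a node and its label. Let $\mu$ be the law of a family, and let $\omega_1,\omega_2,\dots$ be independent families.

Given $\lambda\in[1/2,2]^{t+1}$, initial phases $\theta\in\tor^{t+1}$ and $m$ families, the \emph{$\lambda$-system} is defined as follows. All roots are \emph{live}. List the live nodes of level $s$ from left to right, and apply \eqref{eq:rule} with $\theta_s$ and $\lambda_s$. The first $N_s^j$ children of the $j$-th node are live. Unless stated otherwise, $\theta=U=(U_0,\dots,U_t)$ is uniform and independent of the families. The free system is the case $\lambda=1$.

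Let $S_s(i)$ be the total weight of the live level-$s$ nodes in the first $i$ families, and put $\theta_s(i)=\theta_s+\lambda_sS_s(i)\bmod1$. Then $\theta(i)$ is a function of $\lambda$, $\theta(i-1)$ and $\omega_i$. The live nodes of level $s$ depend on the phases and factors only through $\theta_{<s}$ and $\lambda_{<s}$.

For a live node $x$ of level $r$ and for $q\ge r$, let $\theta_q^-(x)$ be $\theta_q$ plus $\lambda_q$ times the weight of the live level-$q$ nodes lying to the left of the subtree of $x$, modulo one. Define $\theta_q^+(x)$ in the same way, including that subtree.

It is convenient to round the normalizing factors. Given $p$, let $D=\lceil p\rceil+3$ and $\Gamma=N^{-D}\Z\cap[1/2,2]$. Let $\rho(x)$ be a point of $\Gamma$ nearest to $N/x$, with $\rho(0)=2$. The \emph{tuned system} has $N$ families and uses the factors $\Lambda_s=\rho(S_s(N))$, defined successively for $s=0,\dots,t$.

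Both the $\lambda$-systems and the tuned system have the following properties.

\smallskip\noindent\emph{Uniformity.} Given the labels and $U_{<r}$, the vector $(\theta_q^-(x))_{q\ge r}$ attached to a live node $x$ of level $r$ is uniform. Indeed, $\theta_q^-(x)-U_q$ is a function of the labels and of $U_{<q}$.

\smallskip\noindent\emph{Mirror symmetry.} Reverse the order of the live nodes at every level, and replace the initial phases by $-\theta(m)$. The resulting live forest and phases have the original law, and $\theta^\pm(x)$ has become $-\theta^\mp(x)$. To see this, proceed level by level. Given the live nodes up to level $s$ and the lower phases, $-\theta_s(m)$ is uniform. Since $\lfloor-y\rfloor=-\lfloor y\rfloor-1$ for $y\notin\Z$, rule \eqref{eq:rule} applied to the reversed list from the phase $-\theta_s(m)$ gives every node the same number of children, provided no $\theta_s+\lambda_sS_s^j$ is an integer. Finally, siblings are exchangeable, and $\Lambda_s$ does not depend on the order.

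\subsection{Forward and backward martingales}

For a bounded function $\Psi$ of $(\theta_s,\dots,\theta_t)$ and a function $h$ on $\mathsf X_s$, put
\[
B_s(\Psi,h)=\sum_x\big[\Psi(\theta^-(x))-\Psi(\theta^+(x))\big]h(x),
\]
the sum being over the live nodes of level $s$. With $\psi(y)=\{y\}-1/2$, the selection error is
\begin{equation}\label{eq:Delta}
\Delta_s(h):=\sum_j\big(N_s^j-\lambda_sG_s(x^j)\big)h(x^j)=B_s(\psi(\theta_s),h).
\end{equation}
Put $d_s(x)=h(x)-M_sh(\text{parent of }x)$. The bracket in $B_s$ telescopes over the children of a node, so
\begin{equation}\label{eq:tele}
B_s(\Psi,h)=B_s(\Psi,d_s)+B_{s-1}(\Psi,M_sh).
\end{equation}
For $s=0$, read $d_0=h-\eta_0(h)$ and replace the last term by $\eta_0(h)[\Psi(\theta(0))-\Psi(\theta(m))]$. Iterating gives
\begin{equation}\label{eq:fb}
B_s(\Psi,h)=\sum_{r=0}^s(A_r^--A_r^+)+\PE[h(X_s)]\,\big[\Psi(\theta(0))-\Psi(\theta(m))\big],
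\end{equation}
where $A_r^\pm=\sum_x\Psi(\theta^\pm(x))d_r(x)$, the sum is over the live nodes of level $r$, and $d_r$ is now built from $M_{r+1}\cdots M_sh$. Note that $\PE d_r^2\le\|h\|_2^2$ at every node of level $r$.

In a $\lambda$-system, whether $x$ is live and the value of $\theta^-(x)$ are determined by the initial phases, the levels below $r$, and the subtrees to the left of $x$. Given these, $d_r(x)$ is centred. So the contribution of a family to $A_r^-$ is centred, whatever the phases at its start, and $A_r^-$ is a martingale in the number of families. By mirror symmetry, $A_r^+$ has the law of $A_r^-$ built from $\Psi(-\,\cdot\,)$. In the free system, uniformity then gives
\begin{equation}\label{eq:freeL2}
\PE|B_s(\Psi,h)|^2\le Cm\|\Psi\|_2^2\|h\|_2^2,
\end{equation}
where $\|\Psi\|_2$ refers to Lebesgue measure.

\begin{lem}\label{lem:conc}
With probability at least $1-CN^{-p}$, simultaneously for all $\lambda\in\Gamma^{t+1}$ and all $m\le N$, the sums $A_r^\pm$ and $B_s(\Psi,h)$ are bounded in modulus by
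\[
C\|\Psi\|_\infty\big(\|h\|_2\sqrt{N\log N}+\|h\|_\infty\log N\big).
\]
The constant $C$ does not depend on $\Psi$ or $h$.
\end{lem}

\begin{proof}
By Freedman's inequality \cite{Freedman}, a real martingale started at zero, with increments bounded by $b$ and total conditional variance at most $v$, exceeds $y$ in modulus with probability at most $2\exp(-y^2/(2v+2by))$. Apply this to the real and imaginary parts of $A_r^-$, with $b=C\|\Psi\|_\infty\|h\|_\infty$ and $v=CN\|\Psi\|_\infty^2\|h\|_2^2$. Mirror symmetry gives the same bound for $A_r^+$. There are at most $N^C$ pairs $(\lambda,m)$, so a union bound concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
Let $L_s(f)$ be the sum of $f$ over the live level-$s$ nodes of the first $m$ families. Then
\[
L_{s+1}(f)=\sum_x\big[f(x)-M_{s+1}f(\text{parent of }x)\big]+\Delta_s(M_{s+1}f)+\lambda_sL_s(G_sM_{s+1}f).
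\]
Lemma \ref{lem:conc} bounds the first two terms, and also $L_0(f)-m\eta_0(f)$. By induction, with probability at least $1-CN^{-p}$,
\[
L_s(f)=m\lambda_0\cdots\lambda_{s-1}\eta_s(f)+O(N\delta)\qquad(\lambda\in\Gamma^{t+1},\ m\le N).
\]
We may take $\lambda=\Lambda$. The choice $f=G_s$ shows, successively in $s$, that with the same probability
\begin{equation}\label{eq:good}
|\Lambda-1|\le C\delta,\qquad |S_s(i)-i|\le CN\delta\quad(s\le t,\ i\le N).
\end{equation}
Hence $L_s(f)/N=\eta_s(f)+O(\delta)$ and $\Delta_s(f)/N=O(\delta)$ in the tuned system.

The true algorithm can be run on the same families and the same $U$ as long as its factors lie in $[1/2,2]$. Suppose that it has the same live level-$s$ nodes as the tuned system, and that $N/S_s(N)\in[1/2,2]$, as is the case under \eqref{eq:good}. Then the two factors differ by at most $N^{-D}$. Since $U_s$ is independent of level $s$, the probability that one of the integer parts in \eqref{eq:rule} differs is at most $2N^{2-D}$. So the two systems have the same live nodes and offspring numbers with probability at least $1-CN^{-p}$. The theorem follows.
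\end{proof}

From now on $p=3$. By the last paragraph, the errors $V_s^N$ and $W_s^N$ may be computed in the tuned system, with $N^{-1/2}\Delta_s$ in place of $W_s^N$.

\section{Non-degeneracy of the cumulated weights}

\begin{defi}
Level $s$ has a \emph{gap at $\nu$} if there are $m\ge1$ and $\varepsilon>0$ such that, in the $\lambda$-system,
\[
\PE\Big|\PE\big[e(\nu S_s(m))\,\big|\,S_0(m),\dots,S_{s-1}(m)\big]\Big|\le1-\varepsilon
\]
for all deterministic initial phases and all $\lambda$ with $|\lambda_{<s}-1|\le\varepsilon$.
\end{defi}

A gap has two consequences, for the same phases and factors. First, define an operator on bounded functions on $\tor^s$ by
\[
P_{s,\nu}u(\theta_{<s})=\PE\big[e(\nu S_s(1))\,u(\theta_{<s}(1))\big].
\]
Since $\theta_{<s}(m)$ is determined by the conditioning variables,
\begin{equation}\label{eq:contract}
\|P_{s,\nu}^mu\|_\infty\le(1-\varepsilon)\|u\|_\infty.
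\end{equation}
Second, the inequality $1-|\PE e(\nu Y)|\le2\pi^2\nu^2\Var Y$ gives
\begin{equation}\label{eq:var}
\PE\Var\big(S_s(m)\,\big|\,S_0(m),\dots,S_{s-1}(m)\big)\ge c.
\end{equation}

\begin{prop}\label{prop:gap}
Let $s\le T$. Under (A), level $s$ has a gap at every real $\nu$ for which $e(\nu G_s)$ is not $\eta_s$-a.s.\ constant. Under (B), it has a gap at every nonzero integer. In both cases it has a gap at some $\nu\neq0$.
\end{prop}

\begin{proof}
For $s=0$ take $m=1$. For $s\ge1$ we use the following observation. If $\PP(X_0\in C_0,\dots,X_r\in C_r)>0$, then with positive probability \emph{every} level-$q$ node of a family lies in $C_q$, for all $q\le r$. This follows by induction from the leaves, since a $K$-th power of a positive number is positive.

\smallskip\noindent\emph{Case (A).} There is $c>0$ such that the observation applies to $C_q=\{G_q\ge c\}$ for $q<s-1$, and to
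\[
C_{s-1}=\{G_{s-1}\ge c,\ |M_se(\nu G_s)|\le1-c\}.
\]
Suppose that all nodes of levels below $s$ in the first $m$ families lie in these sets. The numbers $n_q$ of live nodes then satisfy $n_{q+1}\ge cn_q/2-1$. For large $m$ there is therefore a live node of level $s$, whatever the phases. Given the lower levels, the level-$s$ labels are independent, so the conditional expectation of $e(\nu S_s(m))$ has modulus at most $1-c$ on this event. This gives the gap.

\smallskip\noindent\emph{Case (B).} We argue by induction on $s$. Fix an integer $k\ne0$. We shall rearrange a few families so as to change $S_s$ without changing $S_0,\dots,S_{s-1}$.

Choose points $a,b$ in the support of the law of $(G_0(X_0),\dots,G_s(X_s))$ that have the properties listed in (B) for $t=s$. Let $w$ be the deterministic forest made of $l$ trees whose level-$r$ nodes all have weight $a_r$, followed by $l$ trees with weights $b_r$. Let $w'$ be the same forest with the two groups exchanged. Take $\lambda=1$. Let $n_r$ and $n_r'$ be the numbers of live level-$r$ nodes of the two types in $w$. For large $l$ they are positive for all $r<s$, whatever the phases.

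For $r=0,\dots,s-2$, choose successively
\[
\theta_r=\tfrac12-\tfrac12(n_ra_r+n_r'b_r)\bmod1.
\]
No $\theta_r+S_r^j$ is an integer, because $1\notin\Q a_r+\Q b_r$. Also $\theta_r$ equals minus the final phase, modulo one. By the computation used for mirror symmetry, the live nodes of $w'$ up to level $s-1$ are the mirror image of those of $w$, for the \emph{same} initial phases.

At level $s-1$, the numbers $x=n_{s-1}a_{s-1}$ and $y=n'_{s-1}b_{s-1}$ are irrational. For $\theta_{s-1}=z\in[0,1)$, the number of live level-$s$ nodes of type $a$ is $\lfloor z+x\rfloor$ in $w$, and $\lfloor z+x+y\rfloor-\lfloor z+y\rfloor$ in $w'$. These equal $\lfloor x\rfloor$ plus the indicator of a proper arc, respectively of its rotation by $-y$. So they differ by one on an interval of values of $z$. Choose $z$ in this interval so that no $z+S_{s-1}^j$ is an integer in either forest. The total number of live level-$s$ nodes is the same in $w$ and $w'$. Hence their values of $S_s$ differ by $\pm(a_s-b_s)$, which is irrational.

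Let $\sigma$ be the automorphism of the forest that reverses the order of the trees, and the order of the live children of each node of $w$ of level below $s-1$. It preserves the law of $\omega=(\omega_1,\dots,\omega_{2l})$. By the observation, with positive probability all weights in $\omega$ are as close as we wish to those of $w$. On this event, the live nodes of $\omega$ and $\sigma\omega$ up to level $s$ are those of $w$ and $w'$, for all $\lambda$ near $1$ and all $\theta_{<s}$ in an open neighbourhood $O$ of the chosen phases. Put $\Sigma=(S_r(2l))_{r<s}$ and $Y=e(kS_s(2l))$. On this event we then have
\[
\Sigma(\sigma\omega)=\Sigma(\omega),\qquad |Y(\sigma\omega)-Y(\omega)|\ge c.
\]
It follows that $4\PE|Y-\PE[Y|\Sigma]|^2\ge c'>0$. Thus $\PE|\PE[Y|\Sigma]|\le1-c'/8$ for initial phases in $O$.

It remains to reach $O$ from arbitrary initial phases. Let $\chi$ be a nontrivial character of $\tor^s$, whose last nonzero frequency is $k_r$. By the induction hypothesis and \eqref{eq:contract} for $P_{r,k_r}$,
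\[
|\PE\chi(\theta_{<s}(m'))|\le C\exp(-cm')+Cm'|\lambda_r-1|,
\]
uniformly in the initial phases, for $\lambda$ near $1$. There is a real trigonometric polynomial that is at most $\1_O$ and has positive integral. So $\PP(\theta_{<s}(m')\in O)\ge c$ for some large $m'$, all initial phases, and all $\lambda$ near $1$. Conditioning on the first $m'$ families gives the gap with $m=m'+2l$.
\end{proof}

\section{Limit theorems for sums with a random frequency}

Assume (A) or (B), let $t\le T$, and work in the tuned system. Let $m$ be the number of families in a gap of level $t$, and put $n=m\lfloor N^{1/10}\rfloor$.

We consider complex functions $F^\lambda(\theta,\omega)$ of $\lambda\in[1/2,2]^{t+1}$, $\theta\in\tor^t$ and a family $\omega$. Put $\|F\|=\sup|F|+n^{-1}\operatorname{Lip}(F)$, where $\operatorname{Lip}$ is the Lipschitz constant in $\lambda_t$. We call $F$ \emph{centred} if $\int F^\lambda(\theta,\omega)\mu(d\omega)=0$ for all $\theta,\lambda$. We call it \emph{regular} if, for almost every $(\theta,\omega)$, the map $(\theta',\lambda)\mapsto F^\lambda(\theta',\omega)$ is continuous at $(\theta,1)$. Put
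\[
[F]^2=\iint|F^1|^2\,d\theta\,d\mu,\qquad F_i=F^\Lambda(\theta_{<t}(i-1),\omega_i),\qquad
\Sigma_k(F)=\sum_{i=1}^Ne(k\theta_t(i-1))F_i.
\]

\begin{prop}\label{prop:sums}
\begin{itemize}
\item[(a)] Fix $k\neq0$ and $F$ with $\|F\|\le C$. Then $\Sigma_k(F)/N\to0$ in $L^2$. If moreover $|F^\lambda(\cdot,\omega)|\le C|\lambda-1|$ for almost every $\omega$, then $\Sigma_k(F)/\sqrt N\to0$ in $L^2$.
\item[(b)] Uniformly over centred $F$ and $1\le|k|\le n$,
\[
\PE|\Sigma_k(F)|^2\le C\sum_i\PE|F_i|^2+CN^{0.96}\|F\|^2.
\]
\item[(c)] Fix centred regular functions $F^{(1)},\dots,F^{(L)}$ of bounded norm. Let
\[
Z=N^{-1/2}\sum_{i=1}^Nz^{\Lambda_{<t}}(\theta_{<t}(i-1),\omega_i),
\]
where $z$ is bounded and vector valued. Then $N^{-1/2}\sum_{k=1}^L2\operatorname{Re}\Sigma_k(F^{(k)})$ converges in distribution to a centred Gaussian law with variance $2\sum_k[F^{(k)}]^2$. It is asymptotically independent of $Z$, in the sense that the joint characteristic function minus the product of the marginal ones tends to zero.
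\end{itemize}
\end{prop}

\begin{proof}
For (a) and (b), take $Z=0$.

\smallskip\noindent\emph{Step 1: conditioning.} We set the first $n$ families aside. Put
\[
\zeta=S_t(n),\qquad S'(i)=S_t(i)-\zeta,\qquad \Lambda'=\rho(S'(N)),\qquad \Lambda^\circ=(\Lambda_{<t},\Lambda').
\]
Let $Z'$ be obtained from $Z$ by omitting the terms $i\le n$ and rounding each coordinate to a multiple of $1/N$. Then $Z-Z'\to0$, and $H=(\Lambda^\circ,Z')$ takes at most $N^C$ values.

Fix an atom $E$ of $H$, on which $\Lambda_{<t}=\lambda$, say, and consider the $\lambda$-system. Cut the first $n$ families into windows of $m$ families. Let $\cS$ be generated by $U_{<t}$ and by the total weights of each window at the levels $0,\dots,t-1$. It determines the phases $\theta_{<t}$ at the ends of all windows. Hence, given $\cS$, the level-$t$ weights of the windows are independent of one another and of the later families. For $i\ge n$ put
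\[
\cG_i=\cS\vee\sigma(\omega_{n+1},\dots,\omega_i),\qquad \cF_i=\cG_i\vee\sigma(\zeta,U_t).
\]
The event $\{\Lambda_{<t}=\lambda\}$ says that $\rho(S_r(N))=\lambda_r$ in the $\lambda$-system for all $r<t$. So it belongs to $\cG_N$, and so does $E$. Conditioning on $E$ therefore does not change the law of $(\zeta,U_t)$ given $\cG_N$, which depends only on $\cS$. From now on, $\cS$, $\cG_i$ and $\cF_i$ denote the $\sigma$-fields that contain $H$ and agree on each atom with those just defined.

In a $\lambda$-system with $\lambda$ near $1$, the conditional variance of $\zeta$ is a sum of $n/m$ bounded terms, one for each window. By \eqref{eq:var}, each term has conditional mean at least $c$ given the earlier windows. By Azuma's inequality the sum is at least $c'n$, except with probability $\exp(-c'n)$. Take a union bound over $\lambda\in\Gamma^t$ and use \eqref{eq:good}. We obtain an event $\cE\in\cG_N$, with $\PP(\cE^c)\le CN^{-3}$, on which
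\[
|\Lambda^\circ-1|\le C\delta,\qquad \max_{n\le i\le N}|S'(i)-i|\le N^{2/3},\qquad \Var(\zeta|\cS)\ge c'n.
\]
All sums below are $O(N\|F\|)$, so $\cE^c$ contributes negligibly to their second moments. On $\cE$, the Berry--Esseen theorem gives
\begin{equation}\label{eq:anti}
\sup_x\PP(\zeta\in[x,x+4]\mid\cG_N)\le Cn^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: isolating the effect of $\zeta$.} Put $\alpha=-\Lambda'^2\zeta/N$. Since $\zeta\le Cn$ and $\Lambda_t=\rho(S'(N)+\zeta)$, on $\cE$ we have $\Lambda_t=\Lambda'+\alpha+O(n^2/N^2)$. For $i>n$ put
\[
\varphi_i=U_t+(\Lambda'+\alpha)(\zeta+S'(i-1)),\qquad F_i^\circ=F^{\Lambda^\circ}(\theta_{<t}(i-1),\omega_i).
\]
Then $\varphi_i$ is $\cF_{i-1}$-measurable and $F_i^\circ$ is $\cG_i$-measurable. On $\cE$, both $\theta_t(i-1)-\varphi_i$ (modulo one) and $(F_i-F_i^\circ)/\|F\|$ are $O(n^2/N)$. So, for $|k|\le n$,
\begin{equation}\label{eq:freeze}
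\Sigma_k(F)=\sum_{i>n}e(k\varphi_i)F_i^\circ+O(n^3\|F\|).
\end{equation}

\smallskip\noindent\emph{Step 3: the large sieve.} We claim that on $\cE$, for $\cG_N$-measurable $b_i$ and $1\le|k|\le n$,
\begin{equation}\label{eq:sieve}
\PE\Big[\Big|\sum_{i>n}e(k\varphi_i)b_i\Big|^2\,\Big|\,\cG_N\Big]\le CN^{0.95}\sum_{i>n}|b_i|^2.
\end{equation}
Up to a factor of modulus one, the sum is $\sum_ib_i'e(k\alpha S'(i-1))$, where $b_i'=b_ie(k\Lambda'S'(i-1))$ is $\cG_N$-measurable. Replace $S'(i-1)$ by $i$ in the factor containing $\alpha$. The error is at most $Cn^2N^{-1/3}\sum|b_i|$, whose square is at most $CN^{3/4}\sum|b_i|^2$. What remains is $g(k\alpha)$, where $g(x)=\sum_ib_i'e(ix)$ and $|k\alpha|<1/2$.

Cut $[-1/2,1/2]$ into $N$ intervals $I$ of length $1/N$. By \eqref{eq:anti}, each contains $k\alpha$ with conditional probability at most $Cn^{-1/2}$. As in \cite{Gallagher}, $\sup_I|g|^2\le N\int_I|g|^2+2\int_I|gg'|$. The Cauchy--Schwarz inequality and Parseval's identity give
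\[
\sum_I\sup_I|g|^2\le(1+4\pi)N\sum|b_i|^2.
\]
This proves \eqref{eq:sieve}. Part (a) follows from \eqref{eq:freeze} and \eqref{eq:sieve} with $b_i=F_i^\circ$, since $\sum|b_i|^2$ is $O(N)$ in the first case and $O(\log N)$ in the second.

\smallskip\noindent\emph{Step 4: the drift.} Let $q_i$ be the law of $\omega_i$ given $\cF_{i-1}$. By Step 1 it is also its law given $\cG_{i-1}$. In a $\lambda$-system, before conditioning on $E$, the families after the $n$-th are independent with law $\mu$ given $\cS$. The chain rule for relative entropy therefore gives
\[
\sum_{i>n}\PE[\operatorname{KL}(q_i|\mu)\mid E]\le\log(1/\PP(E)).
\]
Averaging over $E$ yields the entropy of $H$, which is at most $C\log N$. By Pinsker's inequality,
\begin{equation}\label{eq:entropy}
\sum_{i>n}\PE\|q_i-\mu\|_{\rm TV}^2\le C\log N.
\end{equation}
Let $F$ be centred and put $a_i=\PE[F_i^\circ|\cF_{i-1}]$. Then $a_i$ is $\cG_{i-1}$-measurable and $|a_i|\le2\|F\|\,\|q_i-\mu\|_{\rm TV}$. By \eqref{eq:sieve} and \eqref{eq:entropy},
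\begin{equation}\label{eq:drift}
\PE\Big|\sum_{i>n}e(k\varphi_i)a_i\Big|^2\le C\|F\|^2N^{0.95}\log N.
\end{equation}
The sum $\sum_{i>n}e(k\varphi_i)(F_i^\circ-a_i)$ is an $(\cF_i)$-martingale, with second moment at most $\sum\PE|F_i^\circ|^2$. Together with Step 2, this proves (b).

\smallskip\noindent\emph{Step 5: the central limit theorem.} By \eqref{eq:freeze} and \eqref{eq:drift}, the variable in (c) differs by $o_{\PP}(1)$ from an $(\cF_i)$-martingale with increments $O(N^{-1/2})$. By \eqref{eq:entropy}, the sum of its conditional variances is
\[
\frac1N\sum_{i>n}\int\Big(\sum_k2\operatorname{Re}\big[e(k\varphi_i)F^{(k),\Lambda^\circ}(\theta_{<t}(i-1),\omega)\big]\Big)^2\mu(d\omega)+o_{\PP}(1).
\]
Expand the square. The terms containing $e(j\varphi_i)$ with $j\ne0$ tend to zero by \eqref{eq:sieve}. There remains
\[
\frac2N\sum_k\sum_{i>n}\int\big|F^{(k),\Lambda^\circ}(\theta_{<t}(i-1),\omega)\big|^2\mu(d\omega).
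\]

The empirical measure of the points $\theta_{<t}(i)$ converges weakly in probability to Lebesgue measure. Indeed, for a nontrivial character whose last nonzero frequency is at level $r<t$, the average tends to zero by part (a) at level $r$. By regularity and dominated convergence, the integral in the last display is a function of $(\theta,\lambda)$ that is continuous at $(\theta,1)$ for almost every $\theta$. Since $\Lambda^\circ\to1$, the display converges in probability to $2\sum_k[F^{(k)}]^2$.

We now use \cite[Proposition 9]{DM}: if a martingale array satisfies the conditional Lindeberg condition and its conditional variances sum to $s^2+o_{\PP}(1)$ with $s^2>0$, then its characteristic function given the initial $\sigma$-field tends in probability to $\exp(-u^2s^2/2)$. If $s^2=0$, the martingale tends to zero in probability. Since $Z'$ is $\cF_n$-measurable, (c) follows.
\end{proof}

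\section{Proof of Theorem \ref{thm:CLT}}

We keep the setting of the previous section, and take $h$ bounded until the last paragraph.

\begin{lem}\label{lem:L2}
Let $s\le t$, let $g$ be a bounded function of $(\theta_s,\dots,\theta_{t-1})$, and let $1\le|k|\le n$. In the tuned system,
\[
\PE|B_s(e(k\theta_t)g,h)|^2\le CN\|g\|_2^2\|h\|_2^2+CN^{0.96}\|g\|_\infty^2\|h\|_\infty^2,
\]
where $C$ does not depend on $g$, $h$ or $k$.
\end{lem}

\begin{proof}
By \eqref{eq:fb} and mirror symmetry, it suffices to bound $A_r^-$ for $r\le s$. This sum equals $\Sigma_k(F)$ for a centred $F$ with $\|F\|\le C\|g\|_\infty\|h\|_\infty$. Moreover $|F_i|^2\le C\sum_x|g(\theta^-(x))|^2d_r(x)^2$, the sum being over the live level-$r$ nodes of family $i$. By uniformity, $\PE|F_i|^2\le C\|g\|_2^2\|h\|_2^2$. Apply Proposition \ref{prop:sums}(b).
\end{proof}

Put $Y_k=B_t(e(k\theta_t),h)$. The Fourier coefficients of $\psi$ are $c_k=\mathrm i/(2\pi k)$, $k\neq0$. The variable $Y_k$ is $e(kU_t)$ times a variable that does not depend on $U_t$. So \eqref{eq:Delta} and Parseval's identity in $U_t$ give, for $L\ge0$,
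\begin{equation}\label{eq:tail}
\PE\Big|\Delta_t(h)-\sum_{0<|k|\le L}c_kY_k\Big|^2=\sum_{|k|>L}|c_k|^2\PE|Y_k|^2\le\frac{CN\|h\|_2^2}{L+1}+CN^{0.96}\|h\|_\infty^2.
\end{equation}
Here we used Lemma \ref{lem:L2} for $|k|\le n$. For $|k|>n$ we used the bound $\PE|Y_k|^2\le C\|h\|_\infty^2N\log N$, which follows from Lemma \ref{lem:conc}.

\begin{lem}\label{lem:approx}
For every $k\ge1$ and $\varepsilon>0$ there is a centred regular $F$, of bounded norm, such that
\[
\limsup_{N\to\infty}N^{-1}\PE|Y_k-\Sigma_k(F)|^2\le\varepsilon.
\]
The same bound holds, with the same $F$, in the free system with $N$ families, where $\Lambda$ is replaced by $1$.
\end{lem}

\begin{proof}
Call \emph{$s$-mode} a function $\Psi=e(\sum_{q=s}^t\nu_q\{\theta_q\})$ such that $\nu_t=k$ and
\[
e(\nu_qG_q)=e(\nu_{q-1})\quad\eta_q\text{-a.s.}\qquad(s<q\le t).
\]
The only $t$-mode is $e(k\theta_t)$. We prove the assertion for $B_s(\Psi,h)$ in place of $Y_k$, for all $s$-modes $\Psi$ and all bounded $h$, by induction on $s$. Under (B), only Case 1 below with $s=t$ is needed.

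Let $x$ be a live node of level $s$. Let $w_q$ and $n_q$ be the total weight and the number of the live level-$q$ nodes in its subtree, and let $n_{t+1}$ be the total offspring number of those of level $t$. Then
\[
\{\theta_q^+(x)\}-\{\theta_q^-(x)\}=\lambda_qw_q-n_{q+1}.
\]
All ancestors of a live node have positive weight, so live nodes almost surely avoid any given $\eta_q$-null set. Hence $e(\nu_qw_q)=e(\nu_{q-1}n_q)$ for $q>s$. Writing $\nu=\nu_s$, we obtain
\begin{equation}\label{eq:mult}
\Psi(\theta^+(x))=\Psi(\theta^-(x))\,e(\nu G_s(x))+O(|\lambda-1|).
\end{equation}

In both cases below, the $O(|\lambda-1|)$ remainder of a family is $e(k\theta_t)$ times a function of $(\lambda,\theta_{<t},\omega)$. This function is Lipschitz in $\lambda_t$, because $\lambda_t$ enters only through factors $e(k\lambda_tw)$ with $w$ bounded. By Proposition \ref{prop:sums}(a), these remainders sum to $o(\sqrt N)$ in $L^2$. In the free system they vanish.

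\smallskip\noindent\emph{Case 1: level $s$ has a gap at $\nu$.} For a single family, with live level-$s$ nodes $x^j$ and partial weights $S_s^j$, put
\[
\hat F=\sum_j\big[e(\nu S_s^{j-1})-e(\nu S_s^j)\big]h(x^j),\qquad
u=\sum_{l\ge0}P_{s,\nu}^l\Big(\int\hat F\,d\mu\Big).
\]
By \eqref{eq:contract}, the series converges uniformly in $\theta_{<s}$ and in $\lambda_{<s}$ near $1$. The function
\[
\tilde F=\hat F+e(\nu S_s(1))\,u(\theta_{<s}(1))-u(\theta_{<s})
\]
is centred. For the other values of $\lambda_{<s}$, put $u=\tilde F=0$. By \eqref{eq:mult}, the contribution of the family to $B_s(\Psi,h)$ is
\[
\Psi(\theta)\tilde F+(\Psi u)(\theta)-(\Psi u)(\theta(1))+O(|\lambda-1|).
\]
The middle terms telescope over the families, so we take $F=e(-k\theta_t)\Psi(\theta)\tilde F$.

To check regularity, fix finitely many families and take $\lambda=1$. For almost every $\theta$, none of their phases is an integer, so the live nodes do not change near $(\theta,1)$. By dominated convergence each term of the series for $u$ is continuous at $(\theta,1)$ for almost every $\theta$, and hence so is $u$. Since $\theta(1)$ is uniform when $\theta$ is, $F$ is regular.

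\smallskip\noindent\emph{Case 2: level $s$ has no gap at $\nu$.} By Proposition \ref{prop:gap}, $e(\nu G_s)=e(\beta)$ $\eta_s$-almost surely, for some real $\beta$. We use \eqref{eq:tele}. By \eqref{eq:mult}, up to the remainders already treated,
\[
B_s(\Psi,d_s)=(1-e(\beta))\sum_x\Psi(\theta^-(x))d_s(x).
\]
This is $\Sigma_k(F)$ for a centred regular $F$. If $s=0$, the last term of \eqref{eq:tele} is bounded and we are done.

If $s\ge1$, the Fourier series of $e(-\beta y)$ on $[0,1)$ gives
\[
1=\sum_{|j|\le J}\gamma_j\,e\big((\beta+j)\{\theta_{s-1}\}\big)+g_J(\theta_{s-1}),
\]
where $g_J$ is bounded and $\|g_J\|_2\to0$ as $J\to\infty$. Each function $\Psi\,e((\beta+j)\{\theta_{s-1}\})$ is an $(s-1)$-mode, to which the induction hypothesis applies. The remaining term $B_{s-1}(\Psi g_J,M_sh)$ has second moment at most $CN\|g_J\|_2^2+o(N)$, by Lemma \ref{lem:L2} in the tuned system and by \eqref{eq:freeL2} in the free system. Taking $J$ large completes the induction.
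\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
\emph{The variance.} In the free system with $N$ families, $\Sigma_k(F)$ is a martingale with second moment $N[F]^2$. By Lemma \ref{lem:approx}, all limit points of $(\PE|Y_k|^2/N)^{1/2}$ lie within $\sqrt\varepsilon$ of $[F]$. As $\varepsilon$ is arbitrary, $\PE|Y_k|^2/N$ has a limit $y_k$, and $[F]^2\to y_k$ as $\varepsilon\to0$. Parseval's identity, \eqref{eq:freeL2} and dominated convergence show that the limit \eqref{eq:tau} exists and that
\[
\tau_t^2(h)=\sum_{k\ge1}\frac{y_k}{2\pi^2k^2}\le C\|h\|_2^2.
\]
For $t=0$ and $e(kG_0)$ not almost surely $1$, the constant $u=u_k$ solves $u-P_{0,k}u=\int\hat F\,d\mu$. This gives $\tilde F=(1-e(kG_0))(h-u_k)$, and the formula of Example \ref{ex:SIR}.

\smallskip\noindent\emph{Bounded functions.} We add the errors one at a time, in chronological order. Given the past, $V_t^N(f)$ is a normalized sum of $N$ independent, bounded, centred variables. By Theorem \ref{thm:LLN} its conditional variance converges to $v_t(f)$. So it is asymptotically Gaussian and independent of the earlier errors.

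In the tuned system, the vector of errors preceding $W_t^N(h)$ has the form of $Z$ in Proposition \ref{prop:sums}(c). By \eqref{eq:tail} and Lemma \ref{lem:approx}, we can approximate $N^{-1/2}\Delta_t(h)$, with arbitrarily small limiting $L^2$ error, by
\[
N^{-1/2}\sum_{k=1}^L2\operatorname{Re}\Sigma_k(c_kF^{(k)}),
\]
where $2\sum_{k\le L}|c_k|^2[F^{(k)}]^2$ is arbitrarily close to $\tau_t^2(h)$. Proposition \ref{prop:sums}(c) then shows that $W_t^N(h)$ is asymptotically Gaussian with variance $\tau_t^2(h)$, and independent of the earlier errors.

\smallskip\noindent\emph{Unbounded functions.} By \eqref{eq:freeL2}, the limit \eqref{eq:tau} exists whenever $\|h\|_2<\infty$, and it is continuous in that norm. The same continuity holds for $v_t$. It therefore suffices to show that the errors attached to $f\1_{|f|>A}$ and $h\1_{|h|>A}$ tend to zero in probability when $N\to\infty$ and then $A\to\infty$. In the tuned system, the mutation error has second moment at most $C\|f\1_{|f|>A}\|_2^2$.

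For selection, write $h\1_{|h|>A}=h'+h''+h'''$, cutting $|h|$ at $N^{1/100}$ and at $\sqrt N/\log^2N$. By \eqref{eq:tail} with $L=0$,
\[
N^{-1}\PE\Delta_t(h')^2\le C\|h\1_{|h|>A}\|_2^2+o(1).
\]
Since $q>2$, the norm $\|h''\|_2$ decays like a power of $N$. Lemma \ref{lem:conc} then gives $\Delta_t(h'')=o_{\PP}(\sqrt N)$. Finally, $|N_t^j-\Lambda_tG_t(x^j)|\le1$, so
\[
\PE|\Delta_t(h''')|\le CN\|h'''\|_1\le CN(\sqrt N/\log^2N)^{1-q}\|h\|_q^q=o(\sqrt N).\qedhere
\]
\end{proof}

\end{document}
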